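# Two coupled chaotic processors are superefficient up to exactly one logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel Monte Carlo computation with exactly solvable chaos has a mean square error proportional to $1/N$ after $N$ iterations. A single random orbit attains the superefficient rate $1/N^2$ only for exceptional integrands. We show that two processors almost remove this restriction. There is one joint law of two initial conditions, each distributed exactly by the invariant measure, for which the mean square error is $O(N^{-2}\log N)$ for every $N$ and every integrand of smoothness greater than $1/2$. No joint law removes the logarithm, even in the computation of $\pi$. With $P$ processors and smoothness $s>1$ the error becomes $O(P^{-2s-1}N^{-2}\log N)$, and the power of $P$ is optimal. All results are obtained analytically.

---

A basic question about computation by many irregular units is whether the units can only average their fluctuations or can also cancel them. Umeno [1] proposed a solvable model of such computation, in which processors iterate one chaotic map from different initial conditions and pool their time averages. The purpose of this paper is to determine how much two such processors can cancel when they never communicate after the start and each of them, observed alone, follows a typical chaotic orbit.

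Consider the process $x_{n+1}=F(x_n)$ on $[0,1]$. The logistic map of Ulam and von Neumann [2] was extended by Katsura and Fukuda [3], and then by Umeno [1,4], to the family

$$F(x)=\frac{4x(1-x)(1-lx)(1-mx)}{1-2(l+m+lm)x^2+8lmx^3+(l^2+m^2-2lm-2l^2m-2lm^2+l^2m^2)x^4},\tag{1}$$

where $m\le l<1$. Its invariant probability measure is

$$\mu(dx)=\frac{dx}{2K(l,m)\,G(x)},\qquad G(x)=\sqrt{x(1-x)(1-lx)(1-mx)}.\tag{2}$$

Time averages of $G$ therefore compute $1/(2K(l,m))$, which is $1/\pi$ for $l=m=0$. Let $\varphi$ be the even, 1-periodic function with $\mu([0,\varphi(\theta)])=2\theta$ on $[0,\frac12]$. It is smooth and carries Lebesgue measure to $\mu$. Exact solvability [4] is the identity

$$F(\varphi(\theta))=\varphi(2\theta).\tag{3}$$

For an integrand $Q$ put $f=Q\circ\varphi$ and $\|f\|_s^2=\sum_{q\ne0}|q|^{2s}|\hat f(q)|^2$. This norm is finite for some $s>1/2$ whenever $Q$ is Hölder continuous with exponent above $1/2$. For $Q=G$ we have $f=|\varphi'|/4K$, and the norm is finite for all $s<3/2$. The error of $P$ processors is

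$$\Delta_N=\frac1{PN}\sum_{j=1}^P\sum_{n=1}^NQ(x_{n,j})-\int Q\,d\mu .\tag{4}$$

We require each $x_{1,j}$ to have law $\mu$, so that the computation is unbiased for every $N$.

With independent initial conditions, $\mathbb E\Delta_N^2$ is generically of order $1/(PN)$, in agreement with [1]. Umeno [5] later found that one orbit gives $O(N^{-2})$, which he called superefficiency, exactly when the asymptotic variance of the integrand vanishes. Yang, Yao, Umeno and Biglieri [6] approach that case by modifying the integrand. If random initial conditions are abandoned, Levin's normal number [7] gives $\Delta_N^2=O(N^{-2}\log^4N)$ for integrands of bounded variation.

Negative dependence between runs is the antithetic principle of Hammersley and Morton [8], developed for Markov chains in [9,10]. It typically improves the constant in $1/N$. Strong approximation of Birkhoff sums with polylogarithmic error [11] allows two orbits to be attached to opposite Brownian motions, but that coupling depends on the integrand. The following coupling does not.

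**Theorem 1.** *There is an $F\times F$-invariant law of $(x_{1,1},x_{1,2})$, with both marginals $\mu$, such that for all $s>1/2$, all $Q$ and all $N\ge1$,*

$$\mathbb E\Delta_N^2\le C_s\|f\|_s^2\,\frac{\log 2N}{N^2}.\tag{5}$$

For Lipschitz $f$ and uniform $\theta$, put $\xi_j=f(2^j\theta)-\int f$ and $\kappa(f)=\sum_{i,j\in\mathbb Z}\mathbb E\,\xi_0\xi_i\xi_j$. Negative indices are interpreted by stationarity.

**Theorem 2.** *Let $f$ be Lipschitz with $\kappa(f)\neq0$. There is $c>0$ such that every joint law of two initial conditions with marginals $\mu$ satisfies, for all large $N$,*

$$\frac1N\sum_{n\le N}n^2\,\mathbb E\Delta_n^2\ge c\log N.\tag{6}$$

*This applies to the computation of $\pi$, that is, to $Q=G$ with $l=m=0$.*

**Theorem 3.** *For every $P\ge2$ there is a random choice of at most $P$ initial conditions, each of law $\mu$, such that the average over these processors satisfies, for all $s>1$, all $Q$ and all $N$,*

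$$\mathbb E\Delta_N^2\le C_s\|f\|_s^2\,\frac{\log 2N}{P^{2s+1}N^2}.\tag{7}$$

The proof of Theorem 1 uses Haar coordinates, in the spirit of Komlós, Major and Tusnády [12], and a martingale embedding, as in Eldan, Mikulincer and Zhai [13]. Such embeddings lose a logarithm because the instantaneous covariances fluctuate. We avoid this loss by making the integration errors of the two processors opposite while making the fluctuations of their covariances equal.

We first reduce Theorem 1 to a statement about binary digits. Write $\varepsilon_A=\prod_{i\in A}\varepsilon_i$, and let $\mathcal A_k$ be the family of sets of integers with minimum $0$ and maximum $k$. Unless another dependence is indicated, $C$ denotes an absolute constant.

**Proposition.** *There is a shift-invariant law of two sequences $\varepsilon,\varepsilon'$, each consisting of independent fair signs, such that for all $k$, all intervals $J$ and all real coefficients $c$,*

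$$\mathbb E\Big(\sum_{j\in J}\sum_{A\in\mathcal A_k}c_A(\varepsilon_{j+A}+\varepsilon'_{j+A})\Big)^2\le C(k+1)^{10}2^k|c|^2\log 2|J|.\tag{8}$$

Given the Proposition, let $\varepsilon_i,\varepsilon_i'$ for $i\ge1$ encode the binary digits of $\theta,\theta'$, and start the processors at $\varphi(\theta),\varphi(\theta')$. By (3), this law is invariant. Let $f^{[q]}$ be the part of the Walsh expansion of $f$ that involves digit $q$ and no later digit. It has the form $\sum_{k<q}\sum_{A\in\mathcal A_k}c_{q,A}\varepsilon_{q-k+A}$. Minkowski's inequality and (8) give

$$\|N\Delta_N\|_{L^2}\le C\sqrt{\log2N}\,\sum_{q\ge1}q^52^{q/2}\|f^{[q]}\|_{L^2}.$$

We may assume $s\le1$. Comparing $f$ with its averages over dyadic intervals of length $2^{1-q}$, we obtain

$$\|f^{[q]}\|_{L^2}^2\le2^{q-1}\int_0^{2^{1-q}}\|f(\cdot+\tau)-f\|_{L^2}^2\,d\tau\le C4^{-sq}\|f\|_s^2 .$$

The series converges for $s>1/2$, which proves (5).

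We now prove the Proposition in six steps. It suffices to work on the ring $\mathbb Z/D$, where $D=2^d$ is large, for $k\le d$ and without shift invariance. Indeed, a random rotation of the ring supplies the invariance. A weak limit as $D\to\infty$ then preserves the marginals and (8), which involves only finitely many signs.

*First, we generate the digits by diffusions.* Let $W,W'$ be standard $D$-dimensional Brownian motions in a common filtration, with a correlation to be chosen below. Define

$$dy_i=\sqrt{r_i}\,dW_i,\qquad r_i=1-y_i^2,\qquad y_i(0)=0,$$

and define $y'$ from $W'$ in the same way. Pathwise uniqueness holds by the Yamada–Watanabe criterion. Whatever the correlation, the $y_i$ are therefore independent and symmetric, and so are the $y_i'$. Itô's formula gives

$$dr_i=-r_i\,dt-2y_i\sqrt{r_i}\,dW_i,\qquad \mathbb E r_i=\lambda:=e^{-t}.\tag{9}$$

Thus $y_i,y_i'$ converge to signs $\varepsilon_i,\varepsilon_i'$ with exactly the required marginal laws.

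The *depth* of a finite set $B\subset\mathbb Z$ is the diameter of $B\cup\{0\}$. We use depths at most $d$. Call $B$ *plain* if $0\notin B$ and *marked* if $0\in B$. There are at most $(k+1)2^k$ sets of each kind with depth $k$.

For an interval $J$ and a unit vector $c$ supported on sets of one kind and one depth $k$, put

$$v(i)=1_J(i)\sqrt{r_i}\sum_Bc_B\,y_{i+B}.$$

Let $v'$ be the same expression in $y'$, multiplied by $-1$ in the plain case. Let $\mathcal E_t(J,c)$ be the expected quadratic variation per unit time of the martingale $\int(v\cdot dW-v'\cdot dW')$.

Since $dy_{j+A}=\sum_{a\in A}y_{j+(A\setminus\{a\})}\,dy_{j+a}$, the sum in (8) splits according to $a=0,\dots,k$. Each part is the limit of one of these martingales, multiplied by a factor at most $|c|$. Its interval is $J+a$, and its sets are the plain sets $(A-a)\setminus\{0\}$ of depth $k$. It is therefore enough to prove, for plain $c$,

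$$\int_0^\infty\mathcal E_t(J,c)\,dt\le C(k+1)^82^k\log2|J|.\tag{10}$$

*Second, we need a coupling of Gaussian vectors.* The following lemma is a directional counterpart of a matrix inequality in [13].

**Lemma.** *Suppose that $\Gamma\succeq I/2$, $VV^T=\Gamma+Y+Y^T$ and $V'V'^T=\Gamma+Y'+Y'^T$. There are jointly Gaussian standard vectors $g,g'$, whose cross-covariance is a Borel function of these matrices, such that for all $u$,*

$$\operatorname{Var}\big(u^T(Vg-V'g')\big)\le16\big(|Y^Tu|^2+|Y'^Tu|^2\big).$$

*Proof.* Take $g$ standard and an independent centered Gaussian $\zeta$ with covariance $\Sigma=Y\Gamma^{-1}Y^T$. The covariance of $Vg+\zeta$ is $(I+Y\Gamma^{-1})\Gamma(I+Y\Gamma^{-1})^T$. Hence there is $Z\sim N(0,\Gamma)$, jointly Gaussian with $(g,\zeta)$, such that $Vg+\zeta=(I+Y\Gamma^{-1})Z$.

Now $Vg-Z=Y\Gamma^{-1}Z-\zeta$, and both terms on the right have covariance $\Sigma\preceq2YY^T$. Thus $\operatorname{Var}(u^T(Vg-Z))\le8|Y^Tu|^2$. Do the same for $V'$, and make the two constructions conditionally independent given $Z$. The formulas for Gaussian conditioning give Borel dependence. ∎

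*Third, we choose the correlation.* Use the orthonormal Haar basis $h$ of $\mathbb R^D$, with support lengths $L=2,4,\dots,D$. The constant function is assigned length $D$. The functions of length $L$ satisfy $\sum_hh(i)^2\le2/L$.

A *mode* is a pair $e=(B,h)$. For $t>0$ define its row

$$V_e(i)=h(i)\sqrt{r_i}\,y_{i+B}/\sigma_B,\qquad\sigma_B^2=\mathbb E\,r_0y_B^2\le\lambda .$$

Define $V'_e$ from $y'$, again with a minus sign for plain $B$. Put $M=VV^T$ and $M'=V'V'^T$. Independence and symmetry of the coordinates give $\mathbb EM=\mathbb EM'=I$.

To a mode of depth $k$ and length $L$ attach the numbers

$$z=\lambda L,\qquad\nu=\min(z,1/\lambda),\qquad w_k=(k+1)^52^k,\qquad p=\begin{cases}w_k/z&\text{if plain},\\ w_k/\sqrt z&\text{if marked}.\end{cases}$$

The mode is *active* if $p\le1$. In that case $\nu\ge1$. The corresponding numbers for a second mode $e'$ carry primes.

Fix $\delta=1/30$ and a large constant $\nu_0$. Two active plain modes, possibly equal, are *close* if

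$$\nu_*:=\min(\nu,\nu')\ge\nu_0\qquad\text{and}\qquad 2^k,\ 2^{k'},\ L/L',\ L'/L\le\nu_*^\delta .$$

On the active modes, set $\Gamma_{ee'}=M_{ee'}$ if $e,e'$ are close and $|(M-I)_{ee'}|\le\nu_*^{-1/4}$. Set $\Gamma_{ee'}=I_{ee'}$ otherwise.

An entry of $M$ vanishes unless the two Haar supports meet. Hence row $e$ of $\Gamma-I$ has at most $C\nu^{3\delta}$ nonzero entries. Each has absolute value at most $\nu^{-1/8}$, because $\nu_*\ge\nu^{1/2}$ for a close pair. The row vanishes if $\nu<\nu_0$. Since $3\delta<1/8$, a large $\nu_0$ makes all absolute row sums at most $1/2$. Thus $\Gamma\succeq I/2$.

Let $Y_{ee'}$ be $(M-\Gamma)_{ee'}$ multiplied by $1$, $\frac12$ or $0$ according as $p'<p$, $p'=p$ or $p'>p$. Define $Y'$ likewise from $M'-\Gamma$. At each time $\eta,2\eta,\dots$, apply the Lemma to the active rows. Until the next such time, use the resulting cross-covariance of $g,g'$ as the cross-variation rate of $W,W'$. Use independent increments on $[0,\eta)$ and when no mode is active, as is the case for $t>\log D$.

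The time step causes no difficulty. For fixed $D$, the quadratic variation rates are uniformly continuous in $(y,y')$, uniformly in the cross-covariance, $J$ and $c$. Also $\mathbb E|y(t)-y(t')|^2\le D|t-t'|$. So $\mathcal E_t$ differs from its value at the preceding grid time by $o(1)$, uniformly, as $\eta\to0$.

Below we bound $\mathcal E_t$ at grid times by piecewise continuous functions and then integrate those functions. On $[0,\log D]$ this introduces an error $o(1)$, and we fix $\eta=\eta(D)$ so that it is at most $1$. The constants in (10) and (15) absorb this error. For later times the bounds hold at every $t$.

*Fourth, we estimate the rate at a grid time.* Fix $c$ as above. For a Haar function $h$ of length $L$, let $u_h$ have entries $\sqrt L\,\sigma_Bc_B$ at the modes $(B,h)$ and zero elsewhere. These modes share the same $z,\nu,p$, and $|u_h|^2\le z$. If they are active, define

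$$T(B',L')=\sum_{h'\text{ of length }L'}\mathbb E\Big[\big(u_h^T(M-\Gamma)\big)_{(B',h')}^2+\big(u_h^T(M'-\Gamma)\big)_{(B',h')}^2\Big],$$

$$\Lambda_h=\sum_{B',L':\ p'\le p}(p/p')^{1/2}\,T(B',L').$$

The pairs of modes occurring in one $T(B',L')$ are either all close or all not close.

Suppose that they are not close, so that $\Gamma=I$ on these entries. With $\psi_i=\sum_Bc_By_{i+B}$, the $(B',h')$ entry of $u_h^T(M-I)$ is the centered version of

$$\sum_i\sqrt L\,h(i)h'(i)\,r_i\psi_i\,y_{i+B'}/\sigma_{B'} .$$

Terms at distance greater than $2\max(k,k')$ are independent. Under the probability density $r_iy_{i+B'}^2/\sigma_{B'}^2$, the coordinates remain independent and symmetric, so distinct monomials remain orthogonal. Consequently

$$\mathbb E\,(r_i\psi_iy_{i+B'}/\sigma_{B'})^2\le|c|^2=1.$$

The same holds for $M'$. Summing over $i$ and $h'$ gives

$$T(B',L')\le C(1+k+k')\,L/L'.\tag{11}$$

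Now $L/L'=z/z'$. Moreover $1/z'$ equals $p'/w_{k'}$ for plain $B'$ and $p'/(w_{k'}\sqrt{z'})$ for marked $B'$. Therefore

$$\Lambda_h\le C(k+1)\,zp\sum_{B'}\frac{k'+1}{w_{k'}}\sum_{L':\ p'\le p}(p'/p)^{1/2}\,\gamma ,\tag{12}$$

where $\gamma=1/\sqrt{z'}$ for marked $B'$, and $\gamma=1$ for plain $B'$ that is not close. For close terms, the fifth step will justify (12) with $\gamma=\nu_*^{-1/3}$. The inner sum is bounded by a geometric series, and the outer sum by $C\sum(k'+1)^{-3}$. So the double sum is at most $C$.

Expand $1_J=\sum_h\beta_h\sqrt L\,h$. At most three coefficients of each length are nonzero, and $|\beta_h|\le\min(1,|J|/L)$. We have $v=\sum_h\beta_hu_h^TV$, and similarly for $v'$.

Apply the Lemma to the active part. In each coordinate $e'$, use Cauchy–Schwarz over $h$ with weights $(p'/p)^{1/2}$. The sum of these weights over $h$ with $\beta_h\ne0$ and $p\ge p'$ is bounded. For the inactive part, use $\mathbb EM=\mathbb EM'=I$. This gives

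$$\mathcal E_t(J,c)\le C\sum_{h\text{ active}}\beta_h^2\Lambda_h+C\sum_{h\text{ inactive}}\beta_h^2\,z.\tag{13}$$

For marked $c$ there are no close terms, so (12) is already proved. Here $zp=w_k\sqrt z$, and inactivity means $z<w_k\sqrt z$. Hence, for marked $c$,

$$\mathcal E_t(J,c)\le C(k+1)w_k\sum_h\beta_h^2\sqrt{\lambda L}\le C(k+1)w_k\sqrt{\lambda|J|}.\tag{14}$$

*Fifth, we show that the two covariance matrices nearly agree on close pairs.* For plain $B$ of depth $k$, put $H=\sum_{i\in J}r_iy_{i+B}$, and define $H'$ from $y'$ without a change of sign. By (9),

$$dH=-H\,dt-2\sum_{i\in J}\sqrt{r_i}\,y_{i+(B\cup\{0\})}\,dW_i+\sum_{i\in J}r_i\,dy_{i+B}.$$

In $H-H'$, the middle terms form a marked martingale, which is controlled by (14). The last term has expected quadratic variation rate at most $k^2|J|\lambda^2$, because $r_i$ and $r_{i+b}$ are independent for $b\in B$.

We have $H(0)=H'(0)$. Integrating the rates against $e^{-2(t-\tau)}\,d\tau$ yields, whenever $\lambda|J|\ge1/2$,

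$$\mathbb E(H-H')^2\le C\Big[(k+1)w_k\sqrt{\lambda|J|}+k^2t\lambda\cdot\lambda|J|\Big].\tag{15}$$

Let $e,e'$ be close, with intersecting supports, and put $z_-=\min(z,z')$ and $z_+=\max(z,z')$. Since $|B|\le\delta\log_2(1/\lambda)$, we have $\sigma_B^2=\lambda(1-\lambda)^{|B|}\ge\lambda/2$, and likewise for $B'$. The entry in question is

$$M_{ee'}=\frac1{\sigma_B\sigma_{B'}}\sum_ih(i)h'(i)\,r_i\,y_{i+(B\triangle B')}\,y^2_{i+(B\cap B')}.$$

The entry $M'_{ee'}$ is the same expression in $y'$, since the two minus signs cancel. The product $hh'$ is $(LL')^{-1/2}$ times a signed sum of at most two interval indicators. Each interval has length $\min(L,L')$ or half of it.

Replace the last squared factor by $1$. The resulting sums have the form $H$, with depth at most $k+k'\le d$, so (15) applies. The discarded summands have the same means for both processors and are locally dependent. Apart from the factor $hh'/(\sigma_B\sigma_{B'})$, their second moments are at most $k\lambda^2$.

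Using $2^{k+k'}\le\nu_*^{2\delta}$, $z_-\ge\nu_*$ and $(1+t)\lambda\le C\nu_*^{-1/2}$, we find

$$\mathbb E(M-M')_{ee'}^2\le\frac C{zz'}\Big[\nu_*^{3\delta}\sqrt{z_-}+(1+k+k')^2(1+t)\lambda z_-\Big]\le\frac{C\nu_*^{3\delta-1/2}}{z_+}.$$

It remains to account for the truncation in $\Gamma$. The sum defining $M_{ee'}$ has $\min(L,L')$ terms, each bounded by $2r_i/\sqrt{zz'}$. Split them into $O(1+k+k')$ classes of independent terms, and use $\mathbb Er_i^2,\ \mathbb Er_i^4\le\lambda$. Then $\mathbb E(M-I)_{ee'}^4\le C(1+k+k')^4/z_+^2$, and so

$$\mathbb E(M-\Gamma)_{ee'}^2\le\nu_*^{1/2}\,\mathbb E(M-I)_{ee'}^4\le C\nu_*^{\delta-1/2}/z_+ .$$

Thus the $(e,e')$ entries of both $M-\Gamma$ and $M'-\Gamma$ have mean square at most $C\nu_*^{3\delta-1/2}/z_+$.

Apply Cauchy–Schwarz over the at most $C\nu_*^{2\delta}$ sets $B$, using $|u_h|^2\le z$. Then sum over the at most $C\max(1,L/L')$ functions $h'$ that meet $h$. For close terms we obtain

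$$T(B',L')\le C\nu_*^{5\delta-1/2}\,L/L'=C\nu_*^{-1/3}\,L/L'.$$

This completes the proof of (12).

*Sixth, we integrate over time.* Let $c$ be plain and $h$ active, so that $zp=w_k$. Put $\omega=\nu^{\delta/4}$. Suppose first that $\nu$ exceeds a large constant and that $2^k\le\omega$.

In the double sum in (12), the terms with $2^{k'}>\omega$ contribute $O((\log\nu)^{-2})$. The terms with $p'/p<1/\omega$ contribute $O(\omega^{-1/2})$. In all remaining terms $w_k,w_{k'}\le\omega^2$, and there are two cases.

- If $B'$ is marked, then $\sqrt{z'}\ge1/p\ge\nu/\omega^2$. Hence $\gamma\le\omega^2/\nu$.
- If $B'$ is plain, then $L'/L=(w_{k'}/w_k)(p/p')$ lies in $[\omega^{-2},\omega^3]$. Hence $\nu_*\ge\nu/\omega^2$ and $\omega^3\le\nu_*^\delta$. The pair is close, and $\gamma\le(\omega^2/\nu)^{1/3}$.

The double sum is therefore $O((\log\nu)^{-2})$. If instead $\nu$ is bounded or $2^k>\omega$, then $1+\log\nu\le C(k+1)$, and we use the constant bound on the double sum. In every case,

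$$\Lambda_h\le\frac{C(k+1)^3w_k}{(1+\log\nu)^2}.$$

We have $\log\nu=\min(t,\log L-t)$, so the integral of $(1+\log\nu)^{-2}$ over the active times is at most $2$. The integral of $z=Le^{-t}$ over the inactive times is at most $w_k$. By (13),

$$\int_0^\infty\mathcal E_t(J,c)\,dt\le C(k+1)^3w_k\sum_h\beta_h^2\le C(k+1)^82^k\log2|J|.$$

This is (10). The Proposition and Theorem 1 are proved. ∎

We turn to Theorem 2, in whose proof constants may depend on $f$. The obstruction is that a skewed sum cannot be the exact negative of a copy of itself.

For $i\le j\le n$, truncate the binary digits at the larger of the two gaps. The factors on the two sides of that gap become independent, and one side is a single centered factor. Hence

$$|\mathbb E\,\xi_i\xi_j\xi_n|\le C2^{-\max(j-i,\,n-j)},$$

and $\kappa(f)$ converges absolutely.

Let $a_j$ be a tent of slope $\pm1$ and height $L/2$ on an interval of length $L$, and put $U=\sum_ja_j\xi_j$. The decay just proved gives

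$$\mathbb EU^3=\kappa(f)\sum_ja_j^3+O(L^3).$$

Thus $|\mathbb EU^3|\ge cL^4$ for $L\ge L_0$. For each $q$, the functions $f^{[q]}(2^j\theta)$ are martingale differences in $j$, bounded by $C2^{-q}$. Burkholder's inequality, summed over $q$, gives $\|U\|_{L^4}\le CL^{3/2}$.

The corresponding sum $U'$ of the second processor has the same law as $U$. For any coupling,

$$2|\mathbb EU^3|=\big|\mathbb E(U+U')(U^2-UU'+U'^2)\big|\le3\|U+U'\|_{L^2}\|U\|_{L^4}^2 .$$

It follows that $\mathbb E(U+U')^2\ge cL^2$.

Let $N$ be a power of two, and put $S_n=2n\Delta_n$ with $S_0=0$. By summation by parts, each nonconstant Haar coefficient of $(S_n)_{0\le n<N}$ of length $L$ has the form $\pm L^{-1/2}(U+U')$. Its mean square is at least $cL$, and there are $N/L$ such coefficients. Bessel's inequality gives

$$\sum_{n<N}\mathbb ES_n^2\ge cN\log(N/L_0).$$

For general $N$, use the largest power of two not exceeding $N$. This proves (6).

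For the computation of $\pi$ we have $\varphi(\theta)=\sin^2\pi\theta$, and

$$f(\theta)=\tfrac12|\sin2\pi\theta|=\frac1\pi-\frac2\pi\sum_{q\ge1}\frac{\cos4\pi q\theta}{4q^2-1}.$$

All nonconstant Fourier coefficients are nonpositive, so all triple correlations are nonpositive. Also $\mathbb E\,\xi_0^2\xi_1\le\hat f(2)^3<0$. Hence $\kappa(f)<0$, and Theorem 2 is proved. ∎

For every other $(l,m)$, the integrand with $f(\theta)=\cos2\pi\theta$ has $\kappa(f)=3/4$. Theorem 1 is therefore sharp throughout the family (1).

Finally, we prove Theorem 3 with a lattice of random size, a device going back to Bakhvalov (see [14]). Take $(\theta,\theta')$ from the proof of Theorem 1. Independently, choose $R$ uniformly among the odd integers in $[P/6,P/2]$; there are at least $cP$ of them. Start $2R$ processors at

$$\varphi\big((\theta+j)/R\big),\qquad\varphi\big((\theta'+j)/R\big),\qquad0\le j<R.$$

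After a random cyclic relabeling of $j$, each initial condition has law $\mu$.

Since $R$ is odd, doubling permutes the residues $j$. The pooled average is therefore the two-processor average of

$$f_R(\theta)=\sum_q\hat f(Rq)e^{2\pi iq\theta}.$$

An integer $q\ne0$ has at most $6|q|/P$ divisors that are at least $P/6$. Consequently

$$\mathbb E\|f_R\|_{s-1/2}^2\le C_s\sum_{q\ne0}|\hat f(q)|^2\,\frac{|q|}{P^2}\Big(\frac{|q|}P\Big)^{2s-1}=C_sP^{-2s-1}\|f\|_s^2 .$$

Applying (5) with exponent $s-\frac12>\frac12$ proves (7). ∎

The power of $P$ in (7) cannot be improved. Bakhvalov's lower bound (see [15]) states that every randomized rule with at most $P$ function values has worst-case root mean square error at least $c_sP^{-s-1/2}$ on the unit ball of $H^s$. Its proof by disjoint bump functions applies equally to even functions. Now $N\Delta_N-(N-1)\Delta_{N-1}$ is the error of such a rule. So at one of any two consecutive times, the worst-case mean square error is at least $c_sP^{-2s-1}N^{-2}$.

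**Table 1: Mean square errors of computation along chaotic orbits**

| Initial conditions | Integrands | Error |
|---|---|---|
| $P$ independent points of law $\mu$, scheme of [1] | generic | order $1/(PN)$ |
| one point of law $\mu$ [5] | zero asymptotic variance only | $O(N^{-2})$ |
| one special deterministic point [7] | bounded variation | $O(N^{-2}\log^4N)$ |
| two coupled points of law $\mu$ (Theorems 1, 2) | all with $s>1/2$ | $O(N^{-2}\log N)$, sharp |
| at most $P$ coupled points of law $\mu$ (Theorem 3) | all with $s>1$ | $O(P^{-2s-1}N^{-2}\log N)$ |

These results concern exact orbits and count evaluations of the integrand. The joint law is obtained as a weak limit, and we make no claim that it is cheap to sample. Whether three processors can remove the remaining logarithm for all smooth integrands at once is not settled here.
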